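# Energy splitting in double well potentials with a mean-field interaction: WKB corrections to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the WKB formula for the energy splitting in a double well, with all its quantum corrections, to the Gross–Pitaevskii equation. For couplings of order $\hbar$ we prove a complete asymptotic expansion. Its leading term is the Landau formula times $(1-e^{-\lambda})/\lambda$, where $\lambda$ is explicit, and its first correction is of order $\hbar^{2/3}$. For repulsion of any strength we prove one formula that covers the doublets from the nodeless Thomas–Fermi state to the nearly linear states.

## 1. Introduction

Tunneling turns the levels of two identical wells into narrow doublets, whose width is given at leading order by the Landau formula (Landau and Lifshitz 1977, §50). Robnik, Salasnich and Vraničar (2000, hereafter RSV) derived its corrections up to fifth order and suggested a compact form for all orders.

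The linear theory has since become well understood. Low-lying doublets were treated by Harrell (1980), Helffer and Sjöstrand (1984) and Garg (2000). For analytic potentials, exact WKB methods reach the excited doublets (Gérard and Grigis 1988) and go beyond all orders (Delabaere, Dillinger and Pham 1997, Zinn-Justin and Jentschura 2004, Dersy and Schwartz 2026).

Much less is known once a mean-field term $gu^3$ is added. Sacchetti (2004) treats the lowest doublet for exponentially small $g$, and Olgiati and Rougerie (2021) find the exponential rate of tunneling for a Hartree ground state. Dalfovo, Pitaevskii and Stringari (1996) and Zapata, Sols and Leggett (1998) obtain the Josephson coupling of Thomas–Fermi ground states by formal matching to a Painlevé boundary layer.

For excited states in a single well, Konotop and Kevrekidis (2003) and Witthaut and Korsch (2006) give approximate quantization rules. Witthaut and Korsch use the Painlevé II connection formulae at the turning point, and we take this idea from them. Kanada and Misumi (2026) analyze the linear trap by resurgence. We know of no previous splitting formula for excited interacting doublets in a smooth double well.

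In this paper we prove that
$$
\Delta E=\frac{\hbar\omega}{\pi}\,e^{-S_{\rm cl}/\hbar}\left[\frac{1-e^{-\lambda}}{\lambda}+O(\hbar^{2/3})\right],\qquad \lambda=\frac{m\omega g}{2\hbar F},\tag{1}
$$
for $g=O(\hbar)$, and we expand the bracket to all orders (Theorem 1). Here $\omega$ is the classical frequency, $S_{\rm cl}$ is the barrier action and $F$ is the force at the inner turning point, all taken at the chemical potential. At $g=0$ the expansion is the compact formula of RSV, and we claim no novelty for that case. The interaction outweighs all of their corrections as soon as $|g|\gg\hbar^2$.

Section 2 sets up the problem and section 3 derives the expansion. Section 4 removes the bound on a repulsive coupling (Theorem 2). Sections 5 and 6 give the first correction and the quartic example.

## 2. Basic formalism

Put $h=\hbar/\sqrt{2m}$, $\varepsilon=h^{2/3}$ and $\gamma=g/h$. We study real decaying solutions of
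$$
-h^2u''+Vu+gu^3=\mu u .\tag{2}
$$
Their energy and grand potential are
$$
\mathcal E[u]=\int_{\mathbb R}\left(h^2u'^2+Vu^2+\tfrac12gu^4\right)dx,\qquad \Omega[u]=\mathcal E[u]-\mu\int_{\mathbb R}u^2dx .
$$
A state is normalized if $\int_{\mathbb R}u^2=1$.

The potential is smooth, even and tends to $+\infty$. The chemical potential $\mu$ ranges over a compact interval $\mathcal K$. For $\mu$ in a neighbourhood of $\mathcal K$ we assume that $V-\mu$ has exactly two positive zeros $a<b$, that $V(0)>\mu$, and that
$$F_a=-V'(a)>0,\qquad F_b=V'(b)>0 .$$
We fix a point $x_1$ that lies in $(a,b)$ for all these $\mu$. We write
$$p=\sqrt{\mu-V},\qquad T=\int_a^b\frac{dx}{p},\qquad S=2\int_0^a\sqrt{V-\mu}\,dx .$$

The WKB momenta $P=\sqrt{V-\mu}+O(h^2)$ and $Q=p+O(h^2)$ are the formal series in $h^2$ that solve
$$
P^2+h^2P^{1/2}(P^{-1/2})''=V-\mu,\qquad Q^2-h^2Q^{1/2}(Q^{-1/2})''=\mu-V .\tag{3}
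$$
Equations (25) and (27) of RSV amount to the linear splitting
$$
\Delta_0(\mu)=\frac{2h}{T_h}e^{-S_h/h},\qquad S_h=2\,{\rm fp}\!\int_0^aP\,dx,\qquad T_h={\rm fp}\!\int_a^b\frac{dx}{Q}.\tag{4}
$$
The finite part fp is the constant term of the integral when it is cut off at a small distance from the turning points. Every formal series is represented by a smooth function with that expansion (Borel's lemma).

We use three terms for functions of $h$ and of parameters in a compact set.

- A function is *negligible* if it is $O(h^N)$ for every $N$, together with all its parameter derivatives. By interpolation, it suffices that the function be $O(h^\infty)$ and that each derivative be bounded by some power of $1/h$.
- It is *regular* if, up to a negligible term, it is smooth in $\varepsilon$ and the parameters down to $\varepsilon=0$.
- It is *admissible* if it has a termwise differentiable expansion in $h^{j/3}(\log h)^l$, $0\le l\le j/3$, with smooth coefficients.

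To connect even and odd states we use *Robin states*. These are decaying solutions on $[0,\infty)$ with $hu'(0)=\beta u(0)$, $0\le\beta\le\infty$, taken positive just to the right of $0$. Their $\mathcal E$ and $\Omega$ are twice the half-line integrals. With $P_0=P(0)$, the *amplitude* $A$ is defined by
$$
hu'(0)+P_0u(0)=2A\,P_0^{1/2}e^{-S_h/2h}.\tag{5}
$$

Along a smooth family of Robin states, integration by parts gives
$$
d\mathcal E\ \ (\text{norm fixed})\quad\text{or}\quad d\Omega\ \ (\mu\text{ fixed})\quad=\ -4h^2u'(0)\,du(0).\tag{6}
$$
Suppose that normalized states depend smoothly on $\beta/(1+\beta)\in[0,1]$. Then (6) gives $d\big(\mathcal E+2h\beta u(0)^2\big)=2hu(0)^2d\beta$, and $\beta u(0)^2$ vanishes at both ends. Using (5),
$$
\mathcal E_{\rm odd}-\mathcal E_{\rm even}=8h\,e^{-S_h/h}\int_0^\infty A^2\,\frac{P_0\,d\beta}{(\beta+P_0)^2}.\tag{7}
$$
This exact identity replaces the Herring formula of the linear theory. The weight has total mass one, so the task is to determine $A$.

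## 3. Semiclassical method

### 3.1 Turning points

For real $\kappa$, let $w_\kappa$ be the solution of
$$
w''=zw+2\kappa w^3,\qquad w/{\rm Ai}(z)\to1\quad(z\to+\infty).\tag{8}
$$
We use the following known facts (Segur and Ablowitz 1981, Hastings and McLeod 1980, Clarkson and McLeod 1988, DLMF §32.11). For $\kappa>1$ it has a real pole. For $\kappa=1$ it behaves as $\sqrt{|z|/2}$ when $z\to-\infty$. For $\kappa<1$ it is smooth on $\mathbb R$, and as $z\to-\infty$
$$
w_\kappa=\sqrt\rho\,|z|^{-1/4}\left[\sin\left(\tfrac23|z|^{3/2}+O(\log|z|)\right)+o(1)\right],\qquad \rho(\kappa)=-\frac{\log(1-\kappa)}{\pi\kappa}.\tag{9}
$$
Interpolation between (8) and (9) gives $w_\kappa'=O(|z|^{1/4})$.

Put $x=a+\varepsilon t$ and $U=h^{1/6}u$. Equation (2) becomes
$$
U_{tt}+\varepsilon^{-1}\big(\mu-V(a+\varepsilon t)\big)U=\gamma U^3,\tag{10}
$$
whose coefficients are smooth down to $\varepsilon=0$.

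For the linear equation we use the comparison method (Cherry 1950, Olver 1974, ch. 11). There is a decreasing function $\zeta$ on $[0,x_1]$, smooth in $(x,\mu,h^2)$, such that
$$\zeta\zeta'^2-\tfrac12h^2\{\zeta,x\}=V-\mu+O(h^\infty),\qquad \zeta(a)=O(h^2),$$
where $\{\zeta,x\}$ is the Schwarzian derivative. Then $\hat f=2\sqrt\pi\,|\zeta'|^{-1/2}{\rm Ai}(\zeta/\varepsilon)$ solves the linear equation with $V$ changed by $O(h^\infty)$. The asymptotic series of Ai gives
$$
h^{-1/6}\hat f\sim\begin{cases}P^{-1/2}\exp\left(-h^{-1}{\rm fp}\int_x^aP\right),&x<a,\\[1mm] 2Q^{-1/2}\sin\left(h^{-1}{\rm fp}\int_a^xQ+\pi/4\right),&x>a.\end{cases}\tag{11}
$$
Finite parts appear because the exponent and the phase contain only odd powers of $|x-a|^{1/2}$.

**Lemma 1.** *Let $(\mu,\gamma,A)$ range over a compact set on which $A>0$ and*
$$\kappa_a:=2\pi\gamma A^2/F_a<1 .$$
*Let $u$ be the solution of (2) with the Robin condition and amplitude $A$. For bounded $t$, the quantities $U$, $U_t$ and $\int_{-a/\varepsilon}^tU^2$ are regular, uniformly in $\beta$, and their smooth parts do not depend on $\beta$. At $\varepsilon=0$,*
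$$U=2\sqrt\pi\,AF_a^{-1/6}\,w_{\kappa_a}(-F_a^{1/3}t).$$
*The same holds at $b$, with $x=b-\varepsilon t$, for a family of solutions that decay at $+\infty$. These have an amplitude $B$, and $\kappa_b=2\pi\gamma B^2/F_b$.*

*Proof.* Let $f$ solve (10) with $\gamma=0$, the Robin condition and $A=1$. Since $P$ is even, (5) and (11) show that its Cauchy data at $x=0$ are, to relative accuracy $O(h^\infty)$, those of $\hat f(x)$ plus a bounded multiple of those of $\hat f(-x)$. The second function decreases to the right. Hence $0\le f\le C\hat f$ for $t\le-1$, and $f=\hat f(1+O(h^\infty))$ if also $x\ge a/2$.

The Cauchy kernel of the linear equation satisfies $0\le G(t,\tau)\le C\hat f(t)/\hat f(\tau)$ for $\tau\le t\le-1$, and
$$
U(t)=Af(t)+\gamma\int_{-a/\varepsilon}^tG(t,\tau)U(\tau)^3d\tau .\tag{12}
$$
We have $\hat f\le Ce^{-c|t|}$. So (12) is a contraction in the norm $\sup|U|/\hat f$ on $t\le-Z_1$, for a large fixed $Z_1$.

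Now replace $f$ and $G$ by $\hat f$ and its Airy kernel, with $\zeta$ extended smoothly so that the integral starts at $-\infty$. This changes $U$ by $O(h^\infty)$ for bounded $t$, since the region $x<a/2$ contributes an exponentially small amount.

In the new equation for $U/\hat f$, each $(\varepsilon,\mu)$-derivative of the kernel is bounded by a polynomial in $\tau$ times $\hat f(\tau)^2$. Its solution is therefore smooth down to $\varepsilon=0$, where it solves (8). Differentiating (12) bounds the parameter derivatives of the exact solution by powers of $1/h$, so the error is negligible. As $w_{\kappa_a}$ has no real pole, smooth dependence for (10) extends all this to bounded $t$.

At $b$ we let $f$ be the linear solution that decays at $+\infty$, normalized to agree with $\hat f$ near $b$, and start the integral at $x=+\infty$. Away from $b$ we use $f$ as the weight. It decays exponentially there, and the argument is unchanged. ∎

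### 3.2 The allowed region

In the well put $X=p^{1/2}u$ and $Y=hp^{-1/2}u'$. Equation (2) is the Hamiltonian system $X'=\partial_YH$, $Y'=-\partial_XH$, with
$$
H=\frac p{2h}(X^2+Y^2)+\frac{p'}{2p}XY-\frac{\gamma}{4p^2}X^4 .\tag{13}
$$
Both perturbations are controlled by the single parameter $\eta=h/p^3$.

We apply the classical method of adiabatic invariants (Kruskal 1962), keeping track of the singularities at the turning points. Let $\mathcal P_j$ consist of $p^{-j}$ times the even polynomials in $(X,Y)$ whose coefficients are smooth in $(x,\mu,\gamma)$ up to the turning points. Polar variables are defined by $(X,Y)=\sqrt{2I}\,(\sin\varphi,\cos\varphi)$.

**Lemma 2.** *Fix $M\ge1$ and a bound on $(X,Y)$. For $\eta$ small enough there is an odd canonical change of variables, within $O(\eta)$ of the identity, after which*
$$
\begin{aligned}
I'&=O(\eta^Mp^{-2}),\\
\varphi'&=p/h+\sum_{m<M}h^m\nu_m(x,I)+O(\eta^Mp^{-2}),\\
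u^2&=\sum_{m<M}h^md_m(x,I)+\frac{d}{dx}\sum_{m=1}^Mh^me_m(x,I,\varphi)+O(\eta^Mp^{-1}).
\end{aligned}\tag{14}
$$
*The functions $\nu_m\in\mathcal P_{3m+2}$, $d_m\in\mathcal P_{3m+1}$ and $e_m\in\mathcal P_{3m-1}$ do not depend on $M$. In particular $\nu_0=-3\gamma I/(4p^2)$ and $d_0=I/p$.*

*Proof.* We have $\partial_x\mathcal P_j\subset\mathcal P_{j+2}$, and Poisson brackets satisfy $\{\mathcal P_j,\mathcal P_l\}\subset\mathcal P_{j+l}$.

Suppose that $H=pI/h+\sum h^lK_l$, with $K_l\in\mathcal P_{3l+2}$ independent of $\varphi$ for $l<m$. This holds for $m=0$. Let $k_m$ be the angular mean of $K_m$, and let $\chi\in\mathcal P_{3m+3}$ be the solution of $p\,\partial_\varphi\chi=K_m-k_m$ with mean zero. The time-one flow of $h^{m+1}\chi$, with the appropriate sign, replaces $K_m$ by $k_m$. The two inclusions keep the higher terms in their classes.

The generator is $\eta^{m+1}$ times a polynomial with smooth coefficients. After $M$ steps, Taylor's formula therefore bounds the remainder and its $(X,Y)$-derivatives by $C\eta^Mp^{-2}$. This gives the first two lines of (14), with $\nu_m=\partial_Ik_m$ and $k_0=-3\gamma I^2/(8p^2)$.

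In the new variables, $u^2=X^2/p$ is a series whose $h^m$ term lies in $\mathcal P_{3m+1}$. If $h^mr$ is the lowest oscillating term, it equals $(h^{m+1}p^{-1}\partial_\varphi^{-1}r)'$ up to higher terms in the same classes. Iteration gives the third line. ∎

Over the part of the well at distance at least $\varepsilon Z$ from $a$ and $b$, we have $\int\eta^Mp^{-2}dx=O(Z^{-3M/2})$. A continuity argument gives the following consequence, which we call *propagation*:

> If $X^2+Y^2\le r_0$ at one point of this region, and $Z$ is large in terms of $r_0$ and a bound on $|\gamma|$, then $X^2+Y^2\le2r_0$ throughout the region.

At $x_1$ we define $(I,\varphi)$ by summing the transformations to all orders. The angle is lifted so that it counts the zeros of $u$.

**Lemma 3.** *Under the hypotheses of Lemma 1, $u$ extends to $x_1$. The action $I=I(x_1)$ is regular and equals $2\pi A^2\rho(\kappa_a)$ at $\varepsilon=0$. Moreover*
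$$
\begin{aligned}
\varphi(x_1)&=\frac1h\int_a^{x_1}p+\sum_mh^m\Big({\rm fp}\!\int_a^{x_1}\nu_m-c_m\log\varepsilon\Big)+R_1,\\
\int_0^{x_1}u^2&=\sum_mh^m\Big({\rm fp}\!\int_a^{x_1}d_m-c_m'\log\varepsilon\Big)+\sum_mh^me_m(x_1)+hR_2 .
\end{aligned}\tag{15}
$$
*Here $c_m$ and $c_m'$ are the coefficients of $(x-a)^{-1}$ in $\nu_m$ and $d_m$, and $R_1,R_2$ are regular. All expansions are independent of $\beta$. Their mirror images hold at $b$.*

*Proof.* At $\varepsilon=0$ we have $X=2\sqrt\pi A|z|^{1/4}w_{\kappa_a}(z)$ with $z=-F_a^{1/3}t$, so $(X,Y)$ is bounded as $t\to\infty$. Lemma 1, propagation and compactness then bound $(X,Y)$ from a fixed $t=Z_0$ up to $x_1$, for all small $\varepsilon$.

Write $p^2=\varepsilon t\,v$, where $v$ is smooth and positive in $(\varepsilon t,\mu)$. The system becomes
$$
X_t=\sqrt{tv}\,Y+\frac{(tv)_t}{4tv}X,\qquad Y_t=-\sqrt{tv}\,X-\frac{(tv)_t}{4tv}Y+\frac{\gamma X^3}{tv}.
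$$
Its linearization is a rotation plus $O(1/t)$, so it amplifies by at most a fixed power of $t$. Each derivative of the coefficients in $(\varepsilon,\mu,\gamma)$ costs at most a factor $t$.

Take the solution whose data at $Z_0$ are the smooth parts from Lemma 1. Duhamel's formula and induction on $|\alpha|\ge1$ give
$$\partial^\alpha(X,Y)=O\big(t^{C(2|\alpha|-1)}\big),\qquad Z_0\le t\le c/\varepsilon,$$
for derivatives in $(\varepsilon,\mu,\gamma,A)$. The constant $C$ does not involve $M$. The exact solution differs from this one by $O(h^\infty)$, and its parameter derivatives are bounded by powers of $1/h$.

Now integrate (14) from $a+\varepsilon Z$ to $x_1$. We have $I(x)-I(x_1)=O(t^{-3M/2})$. Freezing $I$ and dropping the remainders therefore costs $O(Z^{-M})$ in the action and the phase, and $O(h^{1/3}Z^{-M})$ in the norm.

For $k\in\mathcal P_j$,
$$
\int_{a+y}^{x_1}k\,dx={\rm fp}\!\int_a^{x_1}k\,dx-c\log y-y^{1-j/2}r(y),
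$$
where $r$ is smooth and $c=0$ for odd $j$. Put $y=\varepsilon Z$. The terms in $\log\varepsilon$ are those displayed in (15).

The other lower-limit terms are smooth in $\varepsilon$, after a factor $h^{1/3}$ is extracted in the case of the norm. Indeed,
$$h^my^{-3m/2}=Z^{-3m/2},\qquad h^my^{(1-3m)/2}=h^{1/3}Z^{(1-3m)/2}.$$
The terms in $\log Z$ carry integer powers of $\varepsilon$, because $c_m=0$ for odd $m$ and $c_m'=0$ for even $m$. The boundary terms $h^me_m$ at $t=Z$ are also $h^{1/3}$ times smooth functions. In all these terms we may replace $I(x_1)$ by $I$ at $t=Z$, with the same errors.

Thus each of $I(x_1)$, $R_1$ and $\varepsilon R_2$ lies within $O(Z^{-M})$ of a smooth expression built from the solution on $t\le Z$. The derivatives of these expressions are $O(Z^{C_0(1+|\alpha|)})$, with $C_0$ independent of $M$. By the lemma in the Appendix, all three are regular. The value of $I$ at $\varepsilon=0$ follows from (9).

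It remains to show that $\varepsilon R_2$ vanishes at $\varepsilon=0$. There (10) gives
$$
F_a\int_{-\infty}^ZU^2dt=\big(U_t^2+F_aZU^2-\tfrac12\gamma U^4\big)_{t=Z}=2I\sqrt{F_aZ}+O(Z^{-1}).
$$
The main term cancels the lower-limit term of $d_0$, and all other terms are $O(Z^{-1})$. ∎

### 3.3 An a priori bound

For $g\ge0$, a decaying solution is bounded on $x>b$ by a multiple of the decaying linear solution. It therefore satisfies the analogue of (12), so $B$ and $\kappa_b$ are defined for every Robin state.

**Lemma 4.** *Take a sequence of Robin states with $h\to0$, $\mu\in\mathcal K$ and arbitrary $g>0$. Put $\Lambda=\gamma(X^2+Y^2)(x_1)$. If $\Lambda$ is bounded, then $\limsup\kappa_a<1$ and $\limsup\kappa_b<1$. If $\Lambda\to\infty$, then $\kappa_a\to1$.*

*Proof.* Rescale $u$ so that $\gamma=1$. This leaves $\Lambda$, $\kappa_a$ and $\kappa_b$ unchanged.

A solution of $U_{tt}=qU+U^3$ on $[t-1,t+1]$ satisfies $U(t)^2\le C(1+\sup|q|)$ (Keller 1957, Osserman 1957). Hence $U$ is locally bounded in $t$. Since $G\ge0$ in (12), we have $Af\le U$ for $t\le-1$, so $\kappa_a$ is bounded.

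Pass to a subsequence along which $\mu$ converges and $\kappa_a\to\kappa$. The proof of Lemma 1 and the local bound show that $U$ converges locally to the corresponding multiple of $w_\kappa$. The limit has no pole, so $\kappa\le1$.

If $\kappa<1$, propagation shows that $\Lambda$ is bounded. If $\Lambda$ is bounded, propagation in the opposite direction shows that $|z|^{1/4}w_\kappa$ is bounded as $z\to-\infty$, unless $\kappa=0$. This excludes $\kappa=1$. The same argument applies at $b$. ∎

### 3.4 The splitting formula

**Theorem 1.** *Fix $\Gamma>0$ and let $|g|\le\Gamma h$. There are admissible functions $h\Theta(\mu,\gamma;h)$ and $\Phi(\mu,\gamma;h)$ with the following properties for small $h$. Whenever the root $\mu_n$ of*
$$
\frac1h\int_a^bp\,dx+\Theta=\pi\left(n+\tfrac12\right)\tag{16}
$$
*lies in $\mathcal K$, there are a normalized even state $u_n^+$ and a normalized odd state $u_n^-$, each with $n$ zeros in $x>0$. Their chemical potentials are $\mu_n+O(h^\infty)$, and*
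$$
\mathcal E[u_n^-]-\mathcal E[u_n^+]=\Delta_0(\mu_n)\,\Phi(\mu_n,\gamma;h)\,\big(1+O(h^\infty)\big)\tag{17}
$$
*uniformly in $n$ and $g$. Here*
$$
\Phi\sim\frac{1-e^{-\lambda}}{\lambda}+\sum_{j\ge2}\ \sum_{l\le j/3}h^{j/3}(\log h)^l\,\Phi_{jl}(\mu,\gamma),\qquad\lambda=\frac{\pi g}{2hF_aT},\tag{18}
$$
*and $\Phi_{jl}(\mu,0)=0$ for all $j,l$. For $g\ge0$, these are, up to sign, the only normalized even or odd states with $n$ zeros in $x>0$ and chemical potential in $\mathcal K$.*

*Proof.* We work on a slightly larger interval than $\mathcal K$, and join the solutions from $0$ and from $+\infty$ at $x_1$. Their actions must agree, their angles must differ by $n\pi$, and the half-line norm must be $1/2$.

*Actions.* At $\varepsilon=0$, Lemma 3 and (9) give
$$
I=-\frac{F_a}{\pi\gamma}\log(1-\kappa_a),\qquad\text{that is,}\qquad A^2=\frac I2\,\frac{1-e^{-\pi\gamma I/F_a}}{\pi\gamma I/F_a}.\tag{19}
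$$
The map $A\mapsto I$ has positive derivative and range $(0,\infty)$. So $A$, and likewise $B$, is a regular function of $(\mu,\gamma,I)$ for $I$ in any compact subset of $(0,\infty)$.

*Norm.* The terms $e_m(x_1)$ from the two sides cancel, since they are $\pi$-periodic in $\varphi$. By (15), the normalization reads
$$IT+O(h\log h)=\tfrac12,$$
with an admissible left side. It determines an admissible function $I=1/(2T)+O(h\log h)$ of $(\mu,\gamma)$.

*Angles.* By (15), the condition on the angles has the form (16), with
$$
\Theta=-\frac{\gamma I}{2}\Big(\frac1{F_a}+\frac1{F_b}\Big)\log\frac1h+O(|\gamma|+h).\tag{20}
$$
The logarithm comes from $\nu_0$. The remainder has the stated size because the coefficients are smooth in $\gamma$, and (11) applies at $\gamma=0$. We now insert the function $I(\mu,\gamma;h)$ into $\Theta$.

The $\mu$-derivative of $h$ times the left side of (16) is $T/2+o(1)>0$. The exact matching conditions differ from these $\beta$-independent ones by negligible terms. Hence they have a unique solution, with $\mu=\mu_n+O(h^\infty)$, and it is smooth in $\beta/(1+\beta)\in[0,1]$.

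*Splitting.* Along this family $A$ and $S_h/h$ are constant up to $O(h^\infty)$. Identity (7) therefore gives (17) with
$$\Phi=4T_hA^2 .$$
Equation (19) gives the leading term of (18). There is no term in $h^{1/3}$, because $A$ is regular in $I$ and $I-1/(2T)=O(h\log h)$.

*The case $g=0$.* By (11), the two linear solutions of unit amplitude have Wronskian
$$W=\pm\frac4h\cos\Big(h^{-1}{\rm fp}\!\int_a^bQ\Big)+\text{negligible}.$$
At an eigenvalue, Green's identity gives their squared half-line norm as
$$h^2|\partial_\mu W|=4\,\partial_\mu\,{\rm fp}\!\int_a^bQ=2T_h$$
up to $O(h^\infty)$. The last equality follows from
$$Q^{-1}-2\partial_\mu Q=h^2\left(\frac{(\partial_\mu\log Q)'}{2Q}\right)',$$
which is a consequence of (3) and whose right side has zero finite-part integral. Thus $A^2=1/(4T_h)$ and $\Phi=1+O(h^\infty)$ at eigenvalues. Each $\mu\in\mathcal K$ is an eigenvalue along a sequence $h\to0$, so every $\Phi_{jl}(\mu,0)$ vanishes.

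*Uniqueness.* This is classical for $g=0$, so let $0<g\le\Gamma h$. A normalized state satisfies $h^2\int u'^2\le\mu-\min V$. Hence $(X,Y)$ is bounded at some point near $x_1$, and $\Lambda$ is bounded by propagation.

By Lemma 4, $\kappa_a$ and $\kappa_b$ stay away from $1$. Lemma 3, applied to $u/A$ and $u/B$, shows that $A^2$, $B^2$, $I$ and the norm are all comparable. The state therefore lies in the compact range where the matching conditions have only one solution. ∎

Since $2h/T=\hbar\omega/\pi$ and $S/h=S_{\rm cl}/\hbar$, formula (1) follows. The proof is also an algorithm. Each coefficient is obtained from finitely many averaging steps, finite-part integrals, and limits of solutions of the variational equations of (8).

## 4. Repulsion of arbitrary strength

For strong repulsion it is natural to fix $\mu$ and compare grand potentials. As $n$ decreases, the states then pass from nearly linear waves, through trains of dark solitons, to the Thomas–Fermi ground state. Put
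$$
\delta_n=\frac1h\int_a^bp\,dx-\pi\left(n+\tfrac12\right),\qquad\lambda_n=\frac{2\pi F_b}{F_a+F_b}\,\frac{\delta_n}{\log(1/h)} .
$$
An *$n$-doublet* is an even state $u^+$ and an odd state $u^-$ joined by a smooth injective arc of Robin states. We require these to have the same $\mu$ and $n$ zeros in $x>0$, with $0<\beta<\infty$ in the interior of the arc. Uniqueness and nondegeneracy are not assumed.

**Theorem 2.** *Let $g>0$, $\mu\in\mathcal K$ and $n\ge0$, with $\delta_n\ge1$. For small $h$ an $n$-doublet exists, and every $n$-doublet satisfies*
$$
\Omega[u^-]-\Omega[u^+]=\frac{4h^2F_a}{\pi g}\left(1-e^{-\lambda_n}\right)e^{-S/h}\,\big(1+o(1)\big).\tag{21}
$$
*The error tends to zero as $h\to0$, uniformly in $g$, $\mu$ and $n$.*

*Proof. Existence.* Let $K_0=\mu-\min V$. Replace $gu^2$ in (2) by a smooth bounded function of $u^2$ that is nondecreasing and equals $gu^2$ when $gu^2\le K_0+1$. By the maximum principle, Robin states of the new equation satisfy $gu^2\le K_0$, so they solve (2).

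Fix $x_2>b$. By strict convexity of the energy on $[x_2,\infty)$, each $c>0$ gives a unique decaying solution $u_c$ with $u_c(x_2)=c$. It is smooth in $c$ and extends to $x=0$.

Define a continuous angle by $(u_c,-hu_c')\propto(\sin\vartheta,\cos\vartheta)$, with $0<\vartheta(x_2)<\pi/2$. Up to sign, $u_c$ is a Robin state with $n$ zeros exactly when
$$(n+\tfrac12)\pi\le\vartheta(0)\le(n+1)\pi .$$
If $gc^2>K_0+1$, then $u_c$ is convex and decreasing on $[0,x_2]$, so $\vartheta(0)<\pi/2$. As $c\to0$, $\vartheta(0)$ tends to its linear value. This exceeds $(n+1)\pi$, by $\delta_n\ge1$, the linear quantization rule and Sturm's theorem. Some interval of $c$ therefore gives an $n$-doublet.

*Amplitude.* We claim that all Robin states with $n$ zeros satisfy, uniformly,
$$
\kappa_a=\left(1-e^{-\lambda_n}\right)(1+o(1)).\tag{22}
$$
It suffices to consider sequences along which $\Lambda$ is bounded or tends to infinity.

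Suppose that $\Lambda$ is bounded, and rescale so that $A=1$. By Lemma 4, Lemma 3 applies at both turning points, and $I$ stays in a compact subset of $(0,\infty)$. The matching of angles gives $\delta_n=-\Theta$, with $\Theta$ as in (20). Since $\delta_n\ge1$, this yields $\pi\gamma I/F_a=\lambda_n(1+o(1))$. Then (19), which holds with relative error $O(\varepsilon)$, gives (22).

Suppose that $\Lambda\to\infty$, and rescale so that $\gamma=1$. Lemma 4 gives $\kappa_a\to1$, so we must show that $\lambda_n\to\infty$. Fix $r_0$. By propagation, there is $Z$ such that eventually $X^2+Y^2>r_0$ on $[a+\varepsilon Z,\,b-\varepsilon Z]$. There the untransformed polar angle of (13) obeys
$$
\varphi'\le\frac ph+\frac{p'}{2p}\sin2\varphi-\frac{r_0}{p^2}\sin^4\varphi .
$$
Compare $\varphi$ with the solution of the corresponding equation. For that solution, one integration by parts replaces the last two terms by their angular mean $-3r_0/(8p^2)$, with error $O_{r_0}(1)$.

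Outside this interval $u$ has $O_{r_0}(1)$ zeros, by Sturm comparison with the linear equation. Counting zeros gives
$$
\delta_n\ge\frac{r_0}{4}\Big(\frac1{F_a}+\frac1{F_b}\Big)\log\frac1h-O_{r_0}(1).
$$
Since $r_0$ is arbitrary, $\lambda_n\to\infty$, and (22) follows.

*Splitting.* Along a doublet, the point $(P_0u(0),hu'(0))$ traces a simple arc in the first quadrant, from one axis to the other. By (6) and Green's theorem, the splitting is $4h/P_0$ times the area between this arc and the axes.

By (5) and (22), the sum of the two coordinates is $2A_*P_0^{1/2}e^{-S_h/2h}(1+o(1))$ along the whole arc, where
$$A_*^2=\frac{F_a(1-e^{-\lambda_n})}{2\pi\gamma}.$$
The region is thus squeezed between two triangles of area $2A_*^2P_0e^{-S_h/h}(1+o(1))$. Since $S_h=S+O(h^2)$, this proves (21). ∎

In particular, all doublets with $\delta_n\gg\log(1/h)$ have asymptotically the same splitting,
$$\frac{2\hbar^2F_a}{\pi mg}\,e^{-S_{\rm cl}/\hbar}.$$
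For $n=0$ this has the form found by Dalfovo, Pitaevskii and Stringari (1996). Theorem 2 shows that it is insensitive to the number of nodes, except within about $\log(1/h)$ doublets of the top.

## 5. The first correction

For solutions of the differential equation (8) that are close to $w=w_\kappa$, with $\kappa<1$, put
$$\rho=\lim_{z\to-\infty}\left(|z|^{1/2}w^2+|z|^{-1/2}w'^2\right).$$
By Lemma 2 and the variational bounds in the proof of Lemma 3, this limit is a $C^1$ function of the Cauchy data. For large $M$, the transformed action divided by $2\pi A^2$ approximates it in $C^1$ to any prescribed power of $1/|z|$.

Write its differential at $w_\kappa$ as $d\rho=2(\psi'\delta w-\psi\,\delta w')$. Since $\rho$ is conserved,
$$\psi''=(z+6\kappa w^2)\psi,\qquad \psi=-|z|^{-1/2}w'+O(|z|^{-7/4})\quad(z\to-\infty).$$
For $\kappa=0$ we have $\psi={\rm Bi}$. The integral $\mathcal J(\kappa)=\int_{\mathbb R}w_\kappa^5\psi\,dz$ converges absolutely.

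**Proposition.** *In Theorem 1, with $\kappa=1-e^{-\lambda}$,*
$$
\Phi=\frac{\kappa}{\lambda}\left[1-\frac{9\pi}{2}\,\frac{V''(a)}{F_a^{4/3}}\,e^{-\lambda}\kappa^2\mathcal J(\kappa)\,h^{2/3}\right]+O(h\log h).\tag{23}
$$
*Moreover $\mathcal J(0)>0$. So the term in $h^{2/3}$ is present whenever $V''(a)\neq0$ and $\lambda\neq0$ is small.*

*Proof.* Put $z=\zeta/\varepsilon$ and $U=2\sqrt\pi A|\zeta'|^{-1/2}w$. Up to negligible terms, (2) becomes $w''=zw+2\kappa_aF_a|\zeta'|^{-3}w^3$. Expanding $\zeta$ at $a$ gives
$$F_a|\zeta'|^{-3}=1+\varepsilon\sigma z+\dots,\qquad \sigma=-\frac{3V''(a)}{5F_a^{4/3}}.$$
For the moment write $\kappa=\kappa_a$. The first variation is $\sigma w_1$, where
$$w_1''=(z+6\kappa w^2)w_1+2\kappa zw^3,\qquad w_1=o({\rm Ai})\quad(z\to+\infty).$$

By the Appendix, $\partial_\varepsilon I(x_1)$ at $\varepsilon=0$ is the limit, as $z\to-\infty$, of the $\varepsilon$-derivative of the transformed action. The explicit dependence of that action on $\varepsilon$, at fixed $(z,w,w')$, contributes $O(|z|^{-1/2})$. Hence
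$$
\frac{\partial_\varepsilon I}{2\pi A^2}=2\sigma\lim_{z\to-\infty}(\psi'w_1-\psi w_1')=4\kappa\sigma\int zw^3\psi\,dz .
$$

With $\mathcal H=w'^2-zw^2-\kappa w^4$, every solution of (8) satisfies
$$\left(w^3w'+\tfrac32\mathcal H^2\right)'=4zw^4+5\kappa w^6 .$$
Linearize this identity along $\psi$ and integrate. At $+\infty$ the boundary terms decay exponentially. At $-\infty$ they are $O(|z|^{-1/2})$, because $\mathcal H=\rho|z|^{1/2}+O(|z|^{-1})$ in $C^1$ and $d\rho(\psi)=0$. Therefore $16\int zw^3\psi=-30\kappa\mathcal J$, and
$$
\frac{\pi\gamma I}{F_a}=-\log(1-\kappa_a)+\frac{9\pi}2\frac{V''(a)}{F_a^{4/3}}\kappa_a^3\mathcal J(\kappa_a)\,\varepsilon+O(|\gamma|\varepsilon^2).
$$
Solving for $\kappa_a$, with $I=1/(2T)+O(h\log h)$, gives (23).

For the sign, write ${\rm Ai}=\mathsf M\sin\theta$ and ${\rm Bi}=\mathsf M\cos\theta$. Then $\theta'=-1/(\pi\mathsf M^2)$, and $\mathsf M$ is increasing (DLMF §9.8, §9.11). Integration by parts gives
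$$\mathcal J(0)=\frac\pi6\int(\mathsf M^8)'\sin^6\theta\,dz>0 .\qquad∎$$

## 6. Quartic potential

Take $V=x^4-2x^2$ and $-1<\mu<0$, and put $s=\sqrt{1+\mu}$. Then
$$a^2=1-s,\qquad b^2=1+s,\qquad F_a=4as,\qquad F_b=4bs .$$
In terms of complete elliptic integrals, written as functions of the parameter,
$$
T=\frac1b\,\mathbf K\!\left(\frac{2s}{b^2}\right),\qquad S=\frac{4b}3\left[\mathbf E\!\left(\frac{a^2}{b^2}\right)-s\,\mathbf K\!\left(\frac{a^2}{b^2}\right)\right].
$$
The parameters of the two theorems are
$$
\lambda=\frac{\pi gb}{8h\,as\,\mathbf K(2s/b^2)},\qquad\lambda_n=\frac{2\pi b}{a+b}\,\frac{\delta_n}{\log(1/h)} .
$$
Since $V''(a)=8-12s$, the correction in (23) vanishes at $\mu=-5/9$. There the first term of (18) is accurate to $O(h\log h)$.

## 7. Conclusions

We have shown that the WKB expansion of the tunneling amplitude survives a mean-field interaction to all orders. The interaction multiplies the linear result by a factor whose leading term is elementary. It also changes the expansion parameter, bringing in powers of $\hbar^{1/3}$ and logarithms. For strong repulsion the amplitude saturates at a value fixed by the force at the inner turning point.

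Both theorems require $\mu$ to stay away from the bottom of the wells and the top of the barrier. Theorem 2 is a leading-order result. The dynamical stability of the doublets is a separate question, which we have not addressed.

## Appendix

**Lemma.** *Let $R$ be a function of small $\varepsilon>0$ and of parameters in a box. Suppose that for every $M\ge2$ and $Z\ge Z_M$ there is a function $R_{M,Z}$, smooth on $0\le\varepsilon\le c/Z$, with*
$$
|R-R_{M,Z}|\le C_MZ^{-M},\qquad|\partial^\alpha R_{M,Z}|\le C_{M,\alpha}Z^{C_0(1+|\alpha|)},
$$
*where $C_0$ does not depend on $M$. Then $R$ is smooth down to $\varepsilon=0$, up to $O(\varepsilon^\infty)$. Its $j$th derivative at $\varepsilon=0$ is $\lim_{Z\to\infty}\partial_\varepsilon^jR_{M,Z}|_{\varepsilon=0}$ for all large $M$.*

*Proof.* The difference $D_Z=R_{M,2Z}-R_{M,Z}$ is $O(Z^{-M})$ on $0\le\varepsilon\le c/(2Z)$. Interpolate between this bound and the bounds of order $2|\alpha|$, on boxes of side comparable to $1/Z$. This gives
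$$\partial^\alpha D_Z=O\big(Z^{-M/2+C_1(1+|\alpha|)}\big),$$
with $C_1$ independent of $M$.

Let $\chi$ be a smooth cutoff that equals $1$ on $[0,c/4]$ and vanishes beyond $c/2$. Put
$$
\tilde R=R_{M,Z_M}+\sum_{Z=2^kZ_M,\ k\ge0}\chi(\varepsilon Z)\,D_Z .
$$
The sum converges in $C^r$ whenever $C_1(1+r)+r<M/2$. For given $\varepsilon>0$ it telescopes to $R_{M,Z}+O(\varepsilon^M)$, with $Z$ comparable to $1/\varepsilon$. Hence $R=\tilde R+O(\varepsilon^M)$.

As $M$ is arbitrary and expansion coefficients are unique, $R$ has a complete expansion with smooth coefficients. Borel's lemma realizes it by a smooth function. Differentiating the sum at $\varepsilon=0$ gives the last assertion. ∎
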